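\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Monge-Amp\`ere equation]{A short proof of the Liouville theorem for the
Monge-Amp\`ere equation with asymptotically periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96; 35B53; 35B40}
\keywords{Monge-Amp\`ere equation, Liouville theorem, periodic data, sections}

\begin{abstract}
Teixeira and Zhang showed that an entire convex solution of $\det(D^2u)=f$ in
dimension $n\ge3$ approaches a quadratic polynomial plus a periodic function at
infinity, if $f$ approaches a positive periodic function fast enough. We give a
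short proof that uses no homogenization, no solvability of the periodic problem
and no earlier classification theorem for this equation. The proof needs no
derivatives of $f$. It gives the sharp rate of convergence, which corrects the
rate originally stated.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behavior at infinity of convex solutions of
\begin{equation}\label{ma}
\det(D^2u)=f\quad\mbox{in }\R^n,
\end{equation}
when $f$ is a decaying perturbation of a positive periodic function.

For constant $f>0$ every solution is a quadratic polynomial, by the theorem of
J\"orgens \cite{jorgens}, Calabi \cite{calabi} and Pogorelov \cite{pog}. For
positive, H\"older continuous, periodic $f$, Caffarelli and Li \cite{cl2} showed
that every solution is a quadratic polynomial plus a periodic function. Li and
Lu \cite{li-lu} extended this to measurable $f$ lying between two positive
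constants, and Jin, Li, Tran and Tu \cite{jltt} to periodic measures.
Asymptotically periodic data were first treated by Teixeira and Zhang \cite{tz},
and later, under weaker regularity assumptions, by Qi and Bao \cite{qi-bao}. Our
purpose is to give a simpler proof of the theorem of Teixeira and Zhang.

Write $\mathcal A$ for the set of symmetric positive definite $n\times n$
matrices and $e_1,\dots,e_n$ for the standard basis. We assume that, for some
$d\ge1$, $\alpha\in(0,1)$, $\beta>2$ and $a_1,\dots,a_n>0$,
\begin{equation}\label{af}
\begin{aligned}
&d^{-1}\le f,f_p\le d,\qquad [f]_{C^\alpha(\R^n)}\le d,\\
&f_p(x+a_ie_i)=f_p(x),\qquad |f(x)-f_p(x)|\le d(1+|x|)^{-\beta}
\end{aligned}
\end{equation}
for all $x\in\R^n$ and $i=1,\dots,n$. The rate of convergence will be
$$
\rho(x):=\begin{cases}(1+|x|)^{2-\min\{\beta,n\}},&\beta\ne n,\\
(1+|x|)^{2-n}\log(2+|x|),&\beta=n.\end{cases}
$$

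\begin{rem}
In \cite{tz} it is assumed in addition that $f,f_p\in C^{1,\alpha}(\R^n)$ and
that three derivatives of $f^{1/n}-f_p^{1/n}$ decay. Those hypotheses imply
\eqref{af} with H\"older exponent $\frac12$, say.
\end{rem}

\begin{thm}\label{thm1}
Let $n\ge3$, let $f$ satisfy \eqref{af}, and let $u\in C^{2,\alpha}_{loc}(\R^n)$
be a convex solution of \eqref{ma}. Then there are $b\in\R^n$, $A\in\mathcal A$
with $\det A=\fint_{\prod_i[0,a_i]}f_p$, and $v\in C^{2,\alpha}(\R^n)$ with
periods $a_1e_1,\dots,a_ne_n$, such that
\begin{equation}\label{main}
\Big|u(x)-\Big(\frac12x'Ax+b\cdot x+v(x)\Big)\Big|\le C\rho(x),
\quad\forall x\in\R^n.
\end{equation}
The constant $C$ depends only on $n,d,\alpha,\beta,a_1,\dots,a_n$ and $\|A\|$.
If $f_p\in C^{1,\gamma}(\R^n)$ for some $\gamma\in(0,1)$, then
$v\in C^{3,\gamma}(\R^n)$.
\end{thm}

\begin{rem}\label{corr}
Theorem 1.1 in the arXiv text of \cite{tz} differs from this in three places. It
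averages $f$ instead of $f_p$. It has the rate $(1+|x|)^{-\min\{\beta,n-2\}}$,
which equals $\rho$ when $\beta>n$ and is faster otherwise. Finally, its constant
does not depend on $A$. In each place the printed statement is false, as the next
two examples show. In reading them, note that $A$, $b$ and $v$ are determined by
$u$ as soon as the left side of \eqref{main} tends to zero at infinity.
\end{rem}

For the first example take $f_p=1$ and $f=1+(1+|x|^2)^{-\beta/2}$. A smooth
convex radial solution is given by
$$
u'(r)^n=r^n+n\int_0^rt^{n-1}(1+t^2)^{-\beta/2}dt .
$$
For $r\ge1$ the difference $u'(r)-r$ lies between two positive multiples of
$\rho/r$. So $u-\frac12r^2$ increases to a finite limit, and its distance from
that limit is comparable to $\rho$. Hence the rate in \eqref{main} is sharp for
every $\beta>2$. Also $\det A=1$, whereas every average of $f$ exceeds $1$. (The
exponent $2-\min\{\beta,n\}$ already appears in \cite{qi-bao}.)

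For the second example let $\beta>n$ and $f_p=1$, and fix a smooth $f\ge1$ such
that $f-1\not\equiv0$ has compact support. For each $A\in\mathcal A$ with
$\det A=1$ there is a convex solution with $w:=u-\frac12x'Ax\to0$ at infinity
\cite{cl1,blz}, and it is smooth. The arithmetic-geometric mean inequality gives
$\tr(A^{-1}D^2w)\ge g:=n(f^{1/n}-1)$, so by the maximum principle
$$
-w(x)\ge c_n\int_{\R^n}|A^{1/2}(x-y)|^{2-n}g(y)\,dy .
$$
Along an eigenvector of $A$ with eigenvalue $\lambda$ we get
$\liminf|x|^{n-2}|w(x)|\ge c_n\lambda^{1-n/2}\int g$, which is unbounded as
$\lambda\to0$. Thus $C$ has to depend on $A$.

The proofs in \cite{cl2,tz,li-lu,jltt} rest on a quantitative homogenization
theorem, followed by an iteration over level sets that controls their shape, and
\cite{qi-bao} takes this part from \cite{tz}. They also need Li's solution
\cite{li} of the periodic problem. We use none of these, because of three
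observations.
\begin{enumerate}
\item Second differences of $u$ along periods can be estimated before the shape
of the level sets is known. This estimate and a comparison of volumes then force
the level sets to be round.
\item The periodic solution, and with it the matrix $A$, is a limit of translates
of $u$ itself.
\item If the differences are not divided by the length of the period, the
perturbation $f-f_p$ only costs an additive constant, uniformly in the period.
Such a constant is harmless, so no derivative of $f$ is needed and $n=3$ is not
a special case.
\end{enumerate}

Several other ingredients are borrowed. Caffarelli and Li \cite{cl2} introduced
the treatment of second differences as subsolutions, their estimate by means of
\cite{cg}, the identification of their supremum by a weak Harnack inequality, and
the doubling inequality in step four. Absorbing the perturbation by the Green's
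function of \cite{lsw} is taken from \cite{tz}. The dyadic sum in step one is a
simple instance of known potential estimates for the linearized equation; compare
\cite{le,cwz}. Applying a Liouville theorem to first differences along periods is
familiar from \cite{al,ms}, and the halving argument that precedes it is in the
manner of Hyers \cite{hyers}.

The proof occupies Section 2 and has four steps. Step one bounds second
differences in an affine invariant way. Step two deduces uniform ellipticity.
Step three produces the periodic solution, and step four compares it with $u$.

\section{Proof of Theorem \ref{thm1}}

After a diagonal change of variables and the subtraction of an affine function, we
have $a_1=\dots=a_n=1$, $u(0)=0$ and $\nabla u(0)=0$. The letter $e$ always
denotes a point of $\Z^n$, and
$$
D_ew(x):=w(x+e)-w(x),\qquad \delta_ew(x):=w(x+e)+w(x-e)-2w(x).
$$
Constants $C,C_1,C_2,\dots$ depend only on $n,d,\alpha,\beta$ until further
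notice. They never depend on $x$, $e$ or $h$. We set
$$
u_x(y):=u(y)-u(x)-\nabla u(x)\cdot(y-x)\ge0,\qquad S(x,h):=\{y;\ u_x(y)<h\}.
$$
Since $D^2u>0$, each section $S(x,h)$ is a bounded convex domain of class
$C^{2,\alpha}$. The cofactor matrix of the Hessian of a $C^2$ function is
divergence free in the sense of distributions. So the linearized operator
satisfies
$$
L:=\cof_{ij}(D^2u)\partial_{ij}=\partial_i\big(\cof_{ij}(D^2u)\partial_j\big),
\qquad Lu_x=nf .
$$

We use three standard local facts about convex solutions of \eqref{ma}. None of
them involves periodicity, and the first two need only $d^{-1}\le f\le d$.

\medskip

\emph{Theorem A (see \cite[Chapter 3]{gut}): There is $K=K(n,d)$ such that for
all $x\in\R^n$ and $h>0$ some matrix $T=T_{x,h}$ with $\det T=1$ satisfies
\begin{equation}\label{john}
TS(x,h/2)+B_{\sqrt h/K}\ \subset\ TS(x,h)\ \subset\ B(Tx,K\sqrt h).
\end{equation}
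In particular $C^{-1}h^{n/2}\le|S(x,h)|\le Ch^{n/2}$.}

\medskip

Indeed, John's lemma puts $TS(x,h)$ between concentric balls of radii $R$ and
$nR$, and comparison with paraboloids shows that $R$ is comparable to $\sqrt h$.
The first inclusion is then Aleksandrov's estimate
$(h-u_x(y))^n\le CR^{2n-1}\dist(Ty,\partial TS(x,h))$.

\medskip

\emph{Theorem B (Caffarelli-Guti\'errez \cite{cg}): If $W\in C^2(S(x,h))$ and
$LW\ge0$, then
$$W(x)\le C(n,d)\fint_{S(x,h)}W^+.$$}

This is the local maximum principle, stated for $W\ge0$ on a normalized section
in \cite[Theorem B(1)]{li-lu}. For general $W$, apply it to the subsolution
$W+\sqrt{W^2+\epsilon}$ and let $\epsilon\to0$.

\medskip

\emph{Theorem C (Caffarelli \cite{caf}): If
$B(x,2r)\subset S(x,h)\subset B(x,R)$, then
$$\|D^2u\|_{C^\alpha(B(x,r))}\le C(n,d,\alpha,r,R).$$}

\noindent{\bf Step one: An affine invariant bound for $\delta_eu$}

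\medskip

Put $\psi(y)=(1+|y|^2)^{-\beta/2}$ and
$\psi_e=\psi(\cdot+e)+\psi+\psi(\cdot-e)$. The arithmetic-geometric mean
inequality gives $L[u(\cdot\pm e)]\ge nf^{1-1/n}f^{1/n}(\cdot\pm e)$. As $Lu=nf$
and $f_p$ is periodic, \eqref{af} yields
\begin{equation}\label{sub}
L(\delta_eu)\ge nf^{1-1/n}\,\delta_e\big(f^{1/n}-f_p^{1/n}\big)\ge-C_0\psi_e .
\end{equation}

\begin{lem}\label{lem1}
Let $x\in\R^n$, $h\in\{2,4,8,\dots\}$ and $T=T_{x,h}$. If $|Te|\le\sqrt h/(2K)$,
then
$$0\le\delta_eu(x)\le C(1+|Te|^2).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem1}:} The lower bound is convexity. For
$k\ge0$ let $S_k=S(x,2^k)$, and let $H_k\in C^{2,\alpha}(\overline{S_k})$ solve
$$LH_k=-C_0\psi_e\ \mbox{ in }S_k,\qquad H_k=0\ \mbox{ on }\partial S_k.$$
We claim that $H_k(x)\le C$ for all $k$. By the maximum principle, $H_k\ge0$ and
$H_0\le C(1-u_x)$. Since $n\ge3$ and $\beta>2$, we can fix $q$ with
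$\max\{1,n/\beta\}<q<n/2$, and then $\|\psi_e\|_{L^q(\R^n)}\le C$. Both $H_k$ and
$u_x-2^k$ vanish on $\partial S_k$, so Green's formula and H\"older's inequality
give
$$
\int_{S_k}nfH_k=\int_{S_k}H_k\,L(u_x-2^k)=C_0\int_{S_k}(2^k-u_x)\psi_e
\le C2^k|S_k|^{1-1/q}.
$$
In $S_{k-1}$ we have $L(H_k-H_{k-1})=0$ and $(H_k-H_{k-1})^+\le H_k$. By Theorems
A and B,
$$
H_k(x)-H_{k-1}(x)\le\frac C{|S_k|}\int_{S_k}H_k\le C2^{k(1-\frac n{2q})}.
$$
The right side is summable in $k$, which proves the claim.

Now take $k$ with $2^k=h/2$. By \eqref{sub}, Theorem B applies to
$\delta_eu-H_k$ in $S_k$, and therefore
\begin{equation}\label{mean}
\delta_eu(x)\le C+Ch^{-n/2}\int_{S(x,h/2)}\delta_eu .
\end{equation}
Let $r=\sqrt h/(4K)$. Mollify the characteristic function of $TS(x,h/2)+B_r$ at
scale $r$, and compose the result with $T$. This gives a function $\eta\ge0$ that
equals $1$ on $S(x,h/2)$ and satisfies $|\delta_e\eta|\le C|Te|^2/h$. Since
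$|Te|\le2r$, \eqref{john} shows that $\delta_e\eta=0$ outside $S(x,h)$. Hence
$$
\int_{S(x,h/2)}\delta_eu\le\int_{\R^n}\eta\,\delta_eu_x
=\int_{S(x,h)}u_x\,\delta_e\eta\le C|Te|^2h^{n/2}.
$$
Inserting this in \eqref{mean} proves the lemma. $\Box$

\medskip

\noindent{\bf Step two: Uniform ellipticity}

\medskip

We shall twice use the following remark. If a convex set $\Omega$ contains
$B(x,r)$, then
\begin{equation}\label{cone}
|z-x|\le C(n)\,r^{1-n}|\Omega|,\quad\forall z\in\Omega,
\end{equation}
because $\Omega$ contains a cone of height $|z-x|$ over an equatorial disc of the
ball.

\begin{lem}\label{lem2}
$\kappa:=\limsup_{|y|\to\infty}u(y)/|y|^2$ is finite.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem2}:} Let $h=2^k$ and $T=T_{0,h}$, and let
$\tau=\|T\|\ge1$ be the operator norm. The sections $S(0,h)$ exhaust $\R^n$, so
\eqref{john} gives $\tau=o(\sqrt h)$ as $k\to\infty$. For large $k$, Lemma
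\ref{lem1} therefore applies to every $e$ with $|Te|\le(1+\sqrt n)\tau$, and
gives
$$u(e)\le u(e)+u(-e)=\delta_eu(0)<C_1\tau^2 .$$
Any $y$ with $|Ty|\le\tau$ is a convex combination of such points $e$, namely the
vertices of a unit lattice cube containing $y$. So the convex set
$\Omega=TS(0,C_1\tau^2)$ contains $B_\tau$. Its volume is at most $C\tau^n$ by
Theorem A, and \eqref{cone} shows that $\Omega$ lies in an open ball
$B_{C_2\tau}$.

Choose $y$ with $|y|=C_2$ and $|Ty|=C_2\tau$. Then $Ty\notin\Omega$, that is,
$$C_1\tau^2\le u(y)\le\max_{\partial B_{C_2}}u .$$
Thus $\tau$ stays bounded as $k\to\infty$. By \eqref{john} we have $u<2^k$ in the
ball of radius $2^{k/2}/(K\tau)$ about the origin, and the lemma follows. $\Box$

\medskip

From now on constants may also depend on $\kappa$, which will turn out to be
$\|A\|/2$.

Fix any $x$. For large $h$ the section $S(x,h)$ contains
$B(x,\sqrt{h/(\kappa+1)})$, so $\|T_{x,h}\|\le K\sqrt{\kappa+1}$ by \eqref{john}.
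Lemma \ref{lem1}, with $h$ large, gives
$$u_x(x\pm e_i)\le\delta_{e_i}u(x)<C_3,\quad i=1,\dots,n.$$
Hence $S(x,C_3)$ contains $B(x,1/\sqrt n)$. By Theorem A and \eqref{cone} it is
contained in $B(x,C)$. Since $x$ is arbitrary, Theorem C and the equation give
\begin{equation}\label{ell}
C^{-1}I\le D^2u\le CI\ \mbox{ in }\R^n,\qquad [D^2u]_{C^\alpha(\R^n)}\le C .
\end{equation}

\medskip

\noindent{\bf Step three: The periodic solution}

\medskip

The rest of the proof needs only the classical linear theory; see
\cite[Theorems 8.18 and 8.20]{gt} and \cite{lsw}.

\medskip

\emph{Theorem D: Let $\mathcal L=\partial_i(a_{ij}\partial_j)$ in $\R^n$,
$n\ge3$, where $(a_{ij})$ is symmetric and measurable and
$\Lambda^{-1}I\le(a_{ij})\le\Lambda I$. The following hold with
$C=C(n,\Lambda)$.
\begin{enumerate}
\item If $W\ge0$ and $\mathcal LW\le0$ weakly in $B_{4R}$, then
$\fint_{B_{2R}}W\le C\inf_{B_R}W$.
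\item If $W\ge0$ and $\mathcal LW=0$ weakly in $B_{4R}$, then
$\sup_{B_R}W\le C\inf_{B_R}W$. In particular, bounded entire solutions are
constant.
\item $-\mathcal L$ has a Green's function in $\R^n$ with
$0\le G(x,y)\le C|x-y|^{2-n}$.
\end{enumerate}}

\medskip

Since $\psi$ is radial, Newton's theorem gives
$$
\int_{\R^n}|x-y|^{2-n}\psi(y)\,dy
=\int_{\R^n}\max\{|x|,|y|\}^{2-n}\psi(y)\,dy\le C\rho(x).
$$
So if $|g|\le C\psi_e$, then $H=-\int G(\cdot,y)g(y)\,dy$ is a continuous weak
solution of
\begin{equation}\label{pot}
\mathcal LH=g,\qquad |H|\le C\rho_e,\quad\mbox{where }
\rho_e:=\rho(\cdot+e)+\rho+\rho(\cdot-e).
\end{equation}
Note that $\rho_e$ is bounded uniformly in $e$, and tends to zero at infinity for
each $e$.

\begin{lem}\label{lem3}
There are $A\in\mathcal A$ with $\det A=\int_{[0,1]^n}f_p$ and a $\Z^n$-periodic
function $\xi$ such that $\phi=\frac12x'Ax+\xi$ obeys the bounds \eqref{ell},
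solves $\det(D^2\phi)=f_p$, and satisfies
\begin{equation}\label{conc}
\delta_e(u-\phi)\le C\ \mbox{ in }\R^n,\quad\forall e\in\Z^n .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem3}:} By \eqref{ell}, Theorem D applies to
$L$. Let $H$ be given by \eqref{pot} with $\mathcal L=L$ and $g=C_0\psi_e$. By
\eqref{sub} and \eqref{ell}, $W=\delta_eu+H$ is a bounded subsolution. Let
$m(e)=\sup_{\R^n}W$. Then
\begin{equation}\label{upper}
\delta_eu\le m(e)+C .
\end{equation}
By Theorem D(1), $\fint_{B_{2R}}(m(e)-W)\le C\inf_{B_R}(m(e)-W)$, which tends to
zero as $R\to\infty$. As $H\to0$ at infinity, it follows that
$$\lim_{R\to\infty}\fint_{B_R}|\delta_eu-m(e)|=0,\quad\forall e\in\Z^n.$$
For each integer $k\ge1$ the cubes $z+[-k,k]^n$, $z\in2k\Z^n$, tile $\R^n$. So
one of them, with center $z_k\ne0$, satisfies
$$\int_{z_k+[-k,k]^n}\ \sum_{|e|\le k}|\delta_eu-m(e)|\le\frac1k .$$
By \eqref{ell}, a subsequence of the functions $u_{z_k}(z_k+\cdot)$ converges in
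$C^2_{loc}$ to a function $\phi$ that also obeys \eqref{ell}. Since $z_k\in\Z^n$
and $|z_k|\to\infty$, we have $\det(D^2\phi)=f_p$. The choice of $z_k$ gives
$$\delta_e\phi\equiv m(e),\quad\forall e\in\Z^n,$$
and with \eqref{upper} this proves \eqref{conc}.

Differentiating the last identity twice, we see that $j\mapsto D^2\phi(x+je)$ is
an arithmetic progression. It is bounded, hence constant. So $D^2\phi$ is
periodic; let $A\in\mathcal A$ be its mean. A function whose gradient is periodic
with mean zero is itself periodic. Applying this twice shows that
$\phi-\frac12x'Ax$ is a linear function plus a periodic function $\xi$. We
discard the linear function, which affects neither $D^2\phi$ nor $\delta_e\phi$.
Finally, as cofactor matrices are divergence free,
$$
\frac d{dt}\int_{[0,1]^n}\det(A+tD^2\xi)
=\int_{[0,1]^n}\cof_{ij}(A+tD^2\xi)\,\partial_{ij}\xi=0 .
$$
Comparing $t=0$ with $t=1$ gives $\det A=\int_{[0,1]^n}f_p$. $\Box$

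\medskip

\noindent{\bf Step four: The proof of the Liouville theorem}

\begin{lem}\label{lem4}
Let $v_1,v_2$ obey the bounds \eqref{ell}, suppose that
$|\det(D^2v_1)-\det(D^2v_2)|\le C\psi_e$ for some $e\in\Z^n$, and put
$V=v_1-v_2$.
\begin{enumerate}
\item If $V^+=O(|x|)$ at infinity, then $V=O(|x|)$ at infinity.
\item If $V$ is bounded, then $|V-c|\le C\rho_e$ for some $c\in\R$, where $C$
does not depend on $\sup|V|$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem4}:} The matrix
$a_{ij}=\int_0^1\cof_{ij}(tD^2v_1+(1-t)D^2v_2)\,dt$ is uniformly elliptic and
divergence free, and the corresponding operator satisfies
$\mathcal LV=\det(D^2v_1)-\det(D^2v_2)$. By \eqref{pot} we can write $V=W+H$ with
$\mathcal LW=0$ and $|H|\le C\rho_e$. For (1), apply Theorem D(2) to
$\sup_{B_{4R}}W-W$. This function is nonnegative in $B_{4R}$ and is $O(R)$ at the
origin, so it is $O(R)$ in $B_R$. In (2), $W$ is bounded and therefore constant.
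$\Box$

\medskip

Let $w=u-\phi$. We show in turn that $w$ grows at most linearly, that each $D_ew$
is bounded, and that $w$ is a linear function plus a bounded one.

Let $M(r)$ be the maximum of $w$ on $[-r,r]^n$. For an integer $r\ge1$, each
point of $[-2r-1,2r+1]^n$ has the form $z+2e$ with $z\in[-1,1]^n$ and
$e\in\Z^n\cap[-r,r]^n$. By \eqref{conc}, $w(z+2e)\le2w(z+e)-w(z)+C$. Thus, with
$N=C+\max_{[-1,1]^n}|w|$,
$$M(2r+1)+N\le2\big(M(r+1)+N\big).$$
Taking $r=1,2,4,\dots$ gives $w^+=O(|x|)$. Lemma \ref{lem4}(1), for the pair
$u,\phi$ and $e=0$, then gives $|w(x)|\le N'(1+|x|)$ for some $N'$.

Next, \eqref{conc} at the point $x+e$ says that
$D_ew(x)\ge\frac12D_{2e}w(x)-\frac C2$. By iteration,
$$D_ew(x)\ge2^{-k}\big(w(x+2^ke)-w(x)\big)-C .$$
Letting $k\to\infty$, we obtain $D_ew\ge-N'|e|-C$. Since
$D_ew(x)=-D_{-e}w(x+e)$, the function $D_ew$ is bounded for each $e$.

Now $D_e\phi$ is affine and $|D_ef|=|D_e(f-f_p)|\le C\psi_e$. So Lemma
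\ref{lem4}(2) applies to $v_1=u(\cdot+e)$ and $v_2=u+D_e\phi$, whose difference
is $D_ew$. It provides numbers $c(e)$ with
$$|D_ew-c(e)|\le C\rho_e .$$
Letting $|x|\to\infty$ in $D_{e+\tilde e}w(x)=D_ew(x+\tilde e)+D_{\tilde e}w(x)$
shows that $c$ is additive. Hence $c(e)=b\cdot e$ for some $b\in\R^n$. Then
$|w(x+e)-w(x)-b\cdot e|\le C$ for all $x\in[0,1]^n$ and all $e\in\Z^n$, so
$w-b\cdot x$ is bounded in $\R^n$.

A last application of Lemma \ref{lem4}(2), with $v_1=u$, $v_2=\phi+b\cdot x$ and
$e=0$, gives a constant $c_0$ such that
$$\Big|u(x)-\frac12x'Ax-b\cdot x-\xi(x)-c_0\Big|\le C\rho(x),
\quad\forall x\in\R^n.$$
This is \eqref{main} with $v=\xi+c_0$. The constant depends only on
$n,d,\alpha,\beta$ and $\kappa$, and the estimate itself shows that
$\kappa=\|A\|/2$. If $f_p\in C^{1,\gamma}$, Schauder theory
\cite[Lemma 17.16]{gt} applied to $\det(A+D^2v)=f_p$ gives $v\in C^{3,\gamma}$.
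This completes the proof of Theorem \ref{thm1}. $\Box$

\begin{rem}
When $f=f_p$, all the potentials $H_k$ and $H$ can be taken to be zero, and the
assumption $n\ge3$ is not used. What remains is a proof of the theorem of
Caffarelli and Li \cite{cl2} for every $n\ge2$.
\end{rem}

\end{document}
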